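# Path integrals and diamagnetism beyond Bernstein functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima, Ichinose and Lőrinczi proved a path integral formula and a diamagnetic inequality for $\Psi((-i\nabla-a)^2)+V$ when $\Psi$ is a Bernstein function. We extend both to a strictly larger class of functions $\Psi$, for all $a\in L^2_{\rm loc}$. The class contains a Mikhlin-type neighbourhood of each power $u^\alpha$, $0<\alpha<1$, non-monotone functions, and functions that are constant at high energy. In particular, the Riesz means $(\Lambda-|-i\nabla-a|)_+^\ell$ of high order are pointwise dominated by the free ones, for every magnetic field. Subordination is unavailable for these functions. It is replaced by a Harnack inequality for the difference between the free and magnetic heat kernels, uniform in the field.

## 1. Introduction

### Setting and known results

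Let $a\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$, and let $U\in L^1_{\rm loc}$ take values in the nonnegative Hermitian $n\times n$ matrices. Let $H=H_{a,U}=(-i\nabla-a)^2+U$ be the operator on $L^2(\mathbb R^d;\mathbb C^n)$ defined by the form
$$Q_{a,U}(f)=\|(\nabla-ia)f\|^2+\|U^{1/2}f\|^2\tag{1}$$
on its maximal domain. When $n=1$ and $U=0$ we write $H_a$.

A Bernstein function vanishing at $0$ has the form
$$\Phi(u)=bu+\int_{(0,\infty)}(1-e^{-su})\,\lambda(ds),\qquad b\ge0,\quad\lambda\ge0,\quad\int(1\wedge s)\,\lambda(ds)<\infty.\tag{2}$$
Let $T$ be its subordinator and $B$ an independent Brownian motion with generator $\Delta$. The main theorem of Hiroshima, Ichinose and Lőrinczi [HIL, §3] is
$$\langle g,e^{-t(\Phi(H_a)+V)}f\rangle=\int dx\,E^x\Big[\overline{g(B_0)}\,f(B_{T_t})\,e^{-i\int_0^{T_t}a(B_s)\circ dB_s}\,e^{-\int_0^tV(B_{T_s})ds}\Big].\tag{3}$$
It assumes $\operatorname{div}a\in L^1_{\rm loc}$, $V_+\in L^1_{\rm loc}$, and that $V_-$ is infinitesimally form bounded. It implies the diamagnetic inequality, and [HIL, §5] gives a version with spin. The authors describe Bernstein functions as, in a sense, "the greatest desirable generality".

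Later work has weakened the assumptions on the coefficients.

* For $\Phi(u)=u$, Matte [Ma] gives an explicit formula for all $a\in L^2_{\rm loc}$ and surveys earlier results. By subordination this removes the divergence condition from (3).
* Heat semigroup domination with singular matrix potentials is proved in [ALLOR].
* The treatments of (3) in [LHB] and [Sa] remain within the Bernstein class.
* Ichinose–Tamura [IT], and Hinz [Hi] for general symmetric Markov processes, treat magnetic operators obtained by inserting a phase into a jump kernel. These are in general not functions of $H_a$.

Call a bounded continuous $F:[0,\infty)\to\mathbb R$ **diamagnetic** if $|F(H)f|\le F(-\Delta)|f|$ almost everywhere, for all $H$ as above and all $f$. Erdős, Loss and Vougalter [ELV] studied the weaker inequality
$$\operatorname{Tr}1_AF(H_a)1_A\le\operatorname{Tr}1_AF(-\Delta)1_A\qquad(|A|<\infty).\tag{4}$$
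They proved it for constant fields and nonnegative convex $F$ vanishing at infinity. Frank and Hansson [FH] showed that for Aharonov–Bohm fields it fails for $F(u)=(\Lambda-u)_+^\gamma$, however large $\gamma$ is. To my knowledge, for arbitrary fields in dimension $d\ge2$, both properties were known only for completely monotone $F$.

### New results

Throughout, $N=4d+12$, and $\varepsilon_d>0$ is the constant of Theorem 8. It depends only on $d$. We write $\Omega_m(|\xi|)$ for the average of $e^{i\xi\cdot\eta}$ over the unit sphere of $\mathbb R^m$.

**Definition.** A function $\Psi$ is *admissible* if there are a Bernstein function (2) and a real radial measurable $h$ on $\mathbb R^N$ such that
$$\Psi(|\xi|^2)=\Phi(|\xi|^2)+\int_{\mathbb R^N}(1-\cos\xi\cdot\eta)\,h(\eta)\,d\eta,\qquad|h(\eta)|\le\varepsilon_d\int_{[10|\eta|^2,\infty)}s^{-N/2}\lambda(ds).\tag{5}$$

The function $h$ may change sign and need not be continuous. Taking $h=0$ gives every function (2).

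**Theorem 1.** *Let $\Psi$ be admissible and $H=H_{a,U}$.*

*(i) On $\mathbb R^d$ we have $\Psi(|\xi|^2)=b|\xi|^2+\int(1-\cos\xi\cdot x)J(x)\,dx$ with a Lévy density $J\ge0$. There is a Borel matrix function $\omega(x,y)=\omega(y,x)^*$ with $\|\omega\|\le1$ such that the form of $\Psi(H)$ is*
$$b\,Q_{a,U}(f)+\frac12\iint\Big(|f(x)|^2+|f(y)|^2-2\operatorname{Re}\langle f(x),\omega(x,y)f(y)\rangle\Big)J(x-y)\,dx\,dy\tag{6}$$
*on its maximal domain. The first term is omitted if $b=0$.*

*(ii) Let $X$ be the Lévy process with exponent $\Psi(|\xi|^2)$, let $X^c$ be its Brownian part, and put $\mathbb P=\int dx\,P^x$. Choose $a_k,U_k\in C_c^\infty$ with $U_k\ge0$, $a_k\to a$ in $L^2_{\rm loc}$ and $U_k\to U$ in $L^1_{\rm loc}$. Put*
$$M_t^k=\exp\Big(-i\int_0^ta_k(X_{s-})\cdot dX^c_s-ib\int_0^t\operatorname{div}a_k(X_s)\,ds\Big)R^k_t.\tag{7}$$
*Here $R_0^k=1$. At each jump of size greater than $1/k$, $R^k$ is multiplied on the right by $\omega(X_{s-},X_s)$, and between these jumps $\dot R^k_s=-bR^k_sU_k(X_s)$. Then $M^k_t$ converges locally in $\mathbb P$-measure to a limit $M_t$ with $\|M_t\|\le1$. The limit does not depend on the choice of $a_k,U_k$.*

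*(iii) Let $V$ be a real scalar potential with $V_+\in L^1_{\rm loc}$. Suppose $V_-$ has form bound less than $1$ relative to $\Psi(-\Delta)+V_+$. Then the form sum $\Psi(H)+V$ is well defined, and*
$$\langle g,e^{-t(\Psi(H)+V)}f\rangle=\int dx\,E^x\Big[\langle g(X_0),M_tf(X_t)\rangle\,e^{-\int_0^tV(X_s)ds}\Big]\tag{8}$$
*for all $f,g\in L^2$, with absolute convergence. Consequently*
$$|e^{-t(\Psi(H)+V)}f|\le e^{-t(\Psi(-\Delta)+V)}|f|\tag{9}$$
*and $\inf\operatorname{spec}(\Psi(H)+V)\ge\inf\operatorname{spec}(\Psi(-\Delta)+V)$.*

For $b=0$, the weight $M_t$ is the ordered product of $\omega(X_{s-},X_s)$ over the jumps. Under the hypotheses of (3), it is the conditional expectation of the phase in (3) given the path $(B_{T_s})_{s\le t}$. Thus (8) extends (3).

**Proposition 2.** *The following functions are admissible. Here $0<\alpha<1$.*

*(a) $\Psi(u)=1-e^{-10u}+\varepsilon(1-\Omega_{N+2}(\sqrt u))$ for small $\varepsilon>0$. This function is not monotone.*

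*(b) $\Psi(u)=u^\alpha(1+\kappa(\log u))$ for every real $\kappa$ with $\|\kappa\|_{C^{N+2}(\mathbb R)}\le\varepsilon(d,\alpha)$.*

*(c) $\Psi(u)=1-(1-\sqrt u/\Lambda)_+^\ell$ for all $\Lambda>0$ and $\ell\ge\ell(d)$.*

*(d) For any $K\ge1$ and $m\ge m(d,\alpha,K)$, every isotropic stable-like exponent*
$$\Psi(|\xi|^2)=\int_{\mathbb R^m}(1-\cos\xi\cdot\eta)\frac{\kappa(|\eta|)}{|\eta|^{m+2\alpha}}\,d\eta,\qquad\kappa\text{ measurable},\quad1\le\kappa\le K.$$

Bernstein functions are increasing and real analytic on $(0,\infty)$. So (a), (c), and (b) with non-analytic $\kappa$ are not Bernstein functions.

**Corollary 3.** *For $\ell\ge\ell(d)$ and $\Lambda>0$, the compactly supported convex function $F(u)=(\Lambda-\sqrt u)_+^\ell$ is diamagnetic. It satisfies (4) for every $a\in L^2_{\rm loc}$.*

The last result shows that the phase in (3) has to be given up outside the Bernstein class. It also shows that being a Lévy exponent is not enough, in any finite dimension.

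**Theorem 4.** *Let $d\ge2$.*

*(a) Let $\Psi\ge0$ be continuous with $\Psi(0)=0$. Suppose that for each $t>0$ and $0\le f\in C_c^\infty$ there are a finite positive measure $\mu$ and real measurable functions $S(a)$, additive in $a$, such that*
$$\langle f,e^{-t\Psi(H_a)}f\rangle=\int e^{-iS(a)}d\mu\qquad\text{for all }a\in C_c^\infty.$$
*Then $\Psi$ is a Bernstein function.*

*(b) For every $m\ge d$, the function $\Psi(u)=1-\Omega_m(\sqrt u)$ gives a Lévy exponent on $\mathbb R^m$. However, (9) fails for $V=0$, some $t>0$ and some $H=H_a$ with $a\in C_c^\infty$.*

**Scope.** Condition (5) is sufficient for (9). I do not claim that it is necessary, and the constants are not optimized. The matrix $U$ allows spin terms without the boundedness and logarithmic integrability assumptions of [HIL, §5]. It must be pointwise nonnegative, so the sign-changing spin terms allowed there are not covered in general.

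## 2. A Harnack inequality for the diamagnetic defect

In this section $a,U\in C_c^\infty$, and constants $C$ depend only on $d$.

Regard $\mathbb C^n$ as $\mathbb R^{2n}$. Then $H$ is a real operator, and $\nabla^a=\nabla-ia$ satisfies
$$\partial_j(v\cdot v')=\nabla^a_jv\cdot v'+v\cdot\nabla^a_jv'.$$
Complexify this real space to define $e^{-zH}$ for $\operatorname{Re}z>0$. The dot product and the pairing $(v,v')=\int v\cdot v'$ are extended **bilinearly**. Put $Dv=(\nabla^av,U^{1/2}v)$, so that $(Hv,v')=(Dv,Dv')$.

Let $k_z(x,y)$ be the continuous kernel of $e^{-zH}$, and let $p_z(x)=(4\pi z)^{-d/2}e^{-|x|^2/4z}$. The classical diamagnetic inequality [HSU] says that $\|k_t(x,y)\|\le p_t(x-y)$ for $t>0$. By the semigroup property it also gives $\|k_z(x,y)\|\le C(\operatorname{Re}z)^{-d/2}$.

Fix points $x,y$ and unit vectors $e_x,e_y\in\mathbb R^{2n}$. We treat $x,y$ as distinct labels even when the points coincide. Define
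$$\mathcal D(z)=p_z(x-y)-e_x\cdot k_z(x,y)e_y.$$
This is nonnegative for real $z>0$.

**Proposition 5.** *If $|x-y|\le1$ and $\operatorname{Re}(1/z)=1$, then*
$$|\mathcal D(z)|\le C(\operatorname{Re}z)^{-d-2}\,\mathcal D(10).$$

It is essential that the bound is linear in $\mathcal D(10)$. We construct an almost parallel vector field $w$ and show that all errors in comparing $k_z$ with $p_zw$ contribute to $\mathcal D(z)$ only at second order.

**Proof.** Put $\delta=\mathcal D(10)$ and $s=\frac13\operatorname{Re}z=\frac13|z|^2\le\frac13$. For $c\in\{x,y\}$, let $c'$ be the other label and put
$$p_\tau^c=p_\tau(\cdot-c),\qquad\psi^c_\tau=k_\tau(\cdot,c)e_c.$$
For real $t$, put $w^c_t=\psi_t^c/p_t^c$ and $\rho^c_t=p_t^c\,p_{10-t}^{c'}$. Then $|w^c_t|\le1$ and
$$\partial_tw^c_t=-Hw^c_t-t^{-1}(\cdot-c)\cdot\nabla^aw^c_t.\tag{10}$$
Interior parabolic estimates, on cylinders of radius comparable to $(1+|\cdot-c|)^{-1}$, show that all derivatives of $w^c_t$ grow at most polynomially, locally uniformly in $t>0$. This justifies the integrations by parts below and is used only for that purpose.

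We need some comparisons between Gaussians. Let $\gamma=e^{-|\cdot-y|^2/9}$. Then
$$\gamma\le C\rho^y_t\qquad(4\le t\le6),\tag{G1}$$
$$p_t^cp^c_{7-t}\le C\rho_t^c,\qquad(1+|\cdot-c|^2)\,p^c_tp^c_{7-t}\le Ct^{-d/2}\gamma\qquad(0<t\le6).\tag{G2}$$
For $\tau$ on the segment $[s,z-s]$ we have $\operatorname{Re}(1/\tau)\ge s/|z|^2=1/3$. Hence
$$|\nabla^jp^c_\tau|\le Cs^{-d/2-j}\gamma^{1/2}\quad(j=0,1,2),\qquad\gamma^{1/2}\le Cp^c_{7-s}.\tag{G3}$$
These follow from $|x-y|\le1$ and the strict inequalities between exponents
$$\tfrac{10}{96}<\tfrac19<\tfrac17,\qquad\tfrac1{4(7-t)}-\tfrac1{4(10-t)}\ge\tfrac1{28}-\tfrac1{40}>0,\qquad\tfrac3{80}<\tfrac1{18}<\tfrac1{12}.$$

*Step 1: an almost parallel field.* By the semigroup property,
$$\int\rho^c_t\,(1-w^c_t\cdot w^{c'}_{10-t})=\delta\qquad(0<t<10).\tag{11}$$
If $|v|,|v'|\le1$, then $1-|v|^2\le2(1-v\cdot v')$. So $0\le\int\rho_t^c(1-|w^c_t|^2)\le2\delta$. Equation (10) gives the Bochner-type identity
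$$(\partial_t-\Delta)\big[p^c_t(1-|w^c_t|^2)\big]=2p^c_t|Dw^c_t|^2.$$
Multiplying by $p^{c'}_{10-t}$ and integrating, we obtain
$$\int_0^{10}\!\!\int\rho^c_t\,|Dw^c_t|^2\,dt\le\delta.\tag{12}$$
By (G1) we can therefore choose $t_y\in[4,6]$ such that $w:=w^y_{t_y}$ satisfies
$$\int\gamma\,\big(|Dw|^2+1-|w|^2\big)\le C\delta.\tag{13}$$
Put $t_x=10-t_y\in[4,6]$. The field $w$ is fixed from now on.

For a real or complex scalar Gaussian $q$ and $v\in W^{1,2}$, define
$$S(q;v)=(D(qw),Dv)+((\Delta q)w,v)=\int\Big[q\,Dw\cdot Dv-\sum_j\partial_jq\;\nabla^a_jw\cdot v\Big].\tag{14}$$
If $p$ is another Gaussian, then
$$S(q;pv)=\int pq\,Dw\cdot Dv+\sum_j\int(q\,\partial_jp-p\,\partial_jq)\,\nabla^a_jw\cdot v.\tag{15}$$
Since $\nabla^a_jw\cdot w=-\frac12\partial_j(1-|w|^2)$, the case $v=w$ becomes
$$S(q;pw)=\int pq\,|Dw|^2+\frac12\int(q\Delta p-p\Delta q)(1-|w|^2).\tag{16}$$
Finally, if $\partial_\tau q_\tau=-\Delta q_\tau$, then
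$$\partial_\tau(q_\tau w,\psi^c_\tau)=-S(q_\tau;\psi^c_\tau).\tag{17}$$

*Step 2: comparison at the small real time $s$.* For $s\le t\le t_c$, put $p=p^c_t$, $q=p^c_{7-t}$, $v=w^c_t-w$ and
$$I_c(t)=\int pq\,(1-w^c_t\cdot w)=p_7(0)-(qw,\psi^c_t)\ge0.$$
By (11), (13) and (G2), $I_c(t_c)\le C\delta$. By (17),
$$I_c'=S(q;pw)+S(q;pv).$$
We have
$$|q\nabla p-p\nabla q|\le Cs^{-1}|\cdot-c|\,pq,\qquad|q\Delta p-p\Delta q|\le Cs^{-2}(1+|\cdot-c|^2)\,pq.$$
Also $|Dv|\le|Dw^c_t|+|Dw|$ and $\int pq|v|^2\le2I_c$. So (15), (16), (G2), (13) and Young's inequality give
$$|I_c'(t)|\le2I_c(t)+Cs^{-d/2-2}\delta+C\int\rho_t^c|Dw^c_t|^2.$$
Gronwall's inequality, run backwards from $t_c$, and (12) yield $I_c(s)\le Cs^{-d/2-2}\delta$.

Put $\delta_*=s^{-d-2}\delta$. By (G3), for every $\tau\in[s,z-s]$,
$$\int p^c_s\,\big(|p^x_\tau|+|p^y_\tau|\big)(1-w^c_s\cdot w)\le C\delta_*.\tag{18}$$
In particular,
$$\|\psi^c_s-p^c_sw\|^2\le2\int(p_s^c)^2(1-w^c_s\cdot w)\le C\delta_*.\tag{19}$$

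*Step 3: complex time.* Let $\kappa=z-2s$, so that $\operatorname{Re}\kappa=s$ and $|\kappa|\le1$. For $0\le\sigma\le1$, put
$$\tau=s+\sigma\kappa,\qquad r_\sigma=\psi^y_\tau-p^y_\tau w.$$
Both $\tau$ and $z-\tau$ lie on $[s,z-s]$. By (14), (G3) and (13),
$$|S(p^c_\tau;v)|\le Cs^{-d/2}\delta^{1/2}\big(\|Dv\|+s^{-1}\|v\|\big).\tag{20}$$
The remainder satisfies $(\partial_\sigma r,v)=-\kappa(Dr,Dv)-\kappa S(p^y_\tau;v)$. Take $v=\bar r$ and use (20):
$$\frac d{d\sigma}\|r\|^2\le-2s\|Dr\|^2+2|S(p^y_\tau;\bar r)|\le-s\|Dr\|^2+\|r\|^2+C\delta_*.$$
Together with (19), this gives
$$\sup_\sigma\|r_\sigma\|^2+s\int_0^1\|Dr_\sigma\|^2d\sigma\le C\delta_*.\tag{21}$$

*Step 4: conclusion.* Let $Z(\sigma)=(p^x_{z-\tau}w,\psi^y_\tau)$. By (17),
$$Z'=-\kappa S(p^x_{z-\tau};p^y_\tau w)-\kappa S(p^x_{z-\tau};r_\sigma).$$
The first term has modulus at most $C\delta_*$, by (16), (G3) and (13). By (20) and (21), the integral of the modulus of the second is at most $Cs^{-d/2-1}\delta^{1/2}\delta_*^{1/2}=C\delta_*$. Hence $|Z(1)-Z(0)|\le C\delta_*$.

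At $\sigma=0$, (18) gives
$$|p_z(x-y)-Z(0)|=\Big|\int p^x_{z-s}\,p^y_s\,(1-w\cdot w^y_s)\Big|\le C\delta_*.$$
At $\sigma=1$, we use $e_x\cdot k_z(x,y)e_y=(\psi_s^x,\psi^y_{z-s})$ to write
$$e_x\cdot k_z(x,y)e_y-Z(1)=\int p^x_s\,p^y_{z-s}\big[(1-|w|^2)-(1-w^x_s\cdot w)\big]+(\psi^x_s-p^x_sw,\,r_1).$$
The integral has modulus at most $C\delta_*$ by (G3), (13) and (18). So does the last term, by (19) and (21). Adding the three estimates gives $|\mathcal D(z)|\le C\delta_*$. ∎

## 3. Quadratic forms

Fix $b\ge0$ and an even $J\ge0$ with $\int(1\wedge|x|^2)J<\infty$. Write $\operatorname{Re}\omega=(\omega+\omega^*)/2$.

A *datum* is a triple $\mathsf d=(a,U,\omega)$, with $a,U$ as in (1), $\omega(x,y)=\omega(y,x)^*$ and $\|\omega\|\le1$, such that
$$\nu(x):=b\big(|a(x)|^2+\|U(x)\|\big)+\int\|1-\operatorname{Re}\omega(x,y)\|\,J(x-y)\,dy$$
is locally integrable. Let $\mathcal E_{\mathsf d}$ be the form (6), with value $+\infty$ allowed. Let $\mathcal E_0$ be the form of $(0,0,1)$.

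The bracket in (6) is $\Gamma(f(x),f(y))$, where
$$\Gamma(v,v')=(|v|-|v'|)^2+2\big(|v||v'|-\operatorname{Re}\langle v,\omega v'\rangle\big)\tag{22}$$
is a nonnegative quadratic form. Together with $|\nabla|f||\le|(\nabla-ia)f|$, this gives
$$\mathcal E_0(|f|)\le\mathcal E_{\mathsf d}(f).\tag{23}$$
Write $(v,v')=(v,v)+(0,v'-v)$. We have $\Gamma(v,v)\le2\|1-\operatorname{Re}\omega\||v|^2$ and $\Gamma(0,v'-v)=|v'-v|^2$. Therefore
$$\mathcal E_{\mathsf d}(f)\le2\mathcal E_0(f)+2\int\nu|f|^2,\qquad\mathcal E_0(f)\le2\mathcal E_{\mathsf d}(f)+2\int\nu|f|^2.\tag{24}$$

We write $\mathsf d_k\to\mathsf d$ if the following hold:

* $a_k\to a$ in $L^2_{\rm loc}$ and $U_k\to U$ in $L^1_{\rm loc}$;
* $\omega_k=\omega$ on $\{|x-y|>\varrho_k\}$, where $\varrho_k\to0$;
* $\sup_k\|1-\operatorname{Re}\omega_k(x,y)\|\,J(x-y)$ is integrable on $K\times\mathbb R^d$ for each compact $K$.

**Lemma 6.** *The form $\mathcal E_{\mathsf d}$ is closed and has $C_c^\infty$ as a core. Let $L_{\mathsf d}$ be its operator. If $\mathsf d_k\to\mathsf d$, then $L_{\mathsf d_k}\to L_{\mathsf d}$ in the strong resolvent sense.*

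**Proof.** Suppose $\mathsf d_k\to\mathsf d$ and $f_k\rightharpoonup f$ in $L^2$. Since $\|U_k^{1/2}-U^{1/2}\|^2\le\|U_k-U\|$, we have $(\nabla-ia_k)f_k\to(\nabla-ia)f$ and $U_k^{1/2}f_k\to U^{1/2}f$ as distributions. For $\varrho>0$, the part of the double integral over $|x-y|>\varrho$ is, for large $k$, a fixed bounded nonnegative form. Letting $\varrho\downarrow0$ gives
$$\mathcal E_{\mathsf d}(f)\le\liminf\mathcal E_{\mathsf d_k}(f_k).\tag{25}$$
Taking $\mathsf d_k=\mathsf d$ shows that the form is closed.

For the core property we follow the scheme of [LS]. The form closure of $C_c^\infty$ is weakly closed in the form domain. So at each of the following steps it suffices to approximate in $L^2$ with bounded energy.

1. The map $\Theta_k(v)=v(1+|v|^2/k)^{-1/2}$ is smooth and $1$-Lipschitz, and it commutes with multiplication by phases. The chain rule and (22) give $\mathcal E_{\mathsf d}(\Theta_k(f))\le\mathcal E_{\mathsf d}(f)$. So we may assume $f$ is bounded.
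2. For standard cutoffs $\chi_R$ with $R\ge1$, we have $\mathcal E_{\mathsf d}(\chi_Rf)\le2\mathcal E_{\mathsf d}(f)+C\|f\|^2$. So we may also assume $f$ has compact support.
3. For such $f$, (24) gives $\mathcal E_0(f)<\infty$. Mollification increases neither $\mathcal E_0$ nor the supremum norm. By (24), the mollifications have bounded $\mathcal E_{\mathsf d}$.

Finally, $\mathcal E_{\mathsf d_k}(\varphi)\to\mathcal E_{\mathsf d}(\varphi)$ for $\varphi\in C_c^\infty$, by dominated convergence. Together with (25) and the core property, this is Mosco convergence of the forms. It is equivalent to strong resolvent convergence [Mo]. ∎

Call $\mathsf d$ *regular* if $a,U\in C_c^\infty$ and $\omega=1$ on $\{|x-y|\le\varrho\}$ for some $\varrho>0$. Let $X$ be the Lévy process determined by $b$ and $J$. For regular $\mathsf d$, define $M_t^{\mathsf d}$ as in (7). Clearly $\|M^{\mathsf d}_t\|\le1$.

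**Lemma 7.** *If $\mathsf d$ is regular and $V$ is bounded, then*
$$e^{-t(L_{\mathsf d}+V)}f(x)=E^x\big[e^{-\int_0^tV(X_s)ds}M^{\mathsf d}_tf(X_t)\big].$$

**Proof.** Let $L_J$ be the Fourier multiplier with symbol $\int(1-\cos\xi\cdot x)J(x)\,dx$. For $\varphi\in C_c^\infty$,
$$L_{\mathsf d}\varphi=bH_{a,U}\varphi+L_J\varphi+\int(1-\omega(\cdot,y))\varphi(y)J(\cdot-y)\,dy.$$
The last term is a bounded operator. By the Kato–Rellich theorem, $L_{\mathsf d}+V$ is essentially self-adjoint on $C_c^\infty$.

Denote the expectation in the statement by $P_tf(x)$. By the Markov property, $P_t$ is a semigroup on $L^2$, and $\|P_t\|\le e^{t\|V\|_\infty}$. Itô's formula, with $d\langle X^{c,i},X^{c,j}\rangle=2b\,\delta_{ij}\,dt$, gives
$$P_t\varphi=\varphi-\int_0^tP_s(L_{\mathsf d}+V)\varphi\,ds.$$
Thus $P_t$ is strongly continuous, and its generator extends $-(L_{\mathsf d}+V)$. Since the latter is itself a generator, the two are equal. ∎

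## 4. New diamagnetic functions

The diamagnetic property is equivalent to
$$|\langle g,F(H)f\rangle|\le\langle|g|,F(-\Delta)|f|\rangle\qquad\text{for all }f,g.$$
It is preserved by positive mixtures and by the dilations $F\mapsto F(c\,\cdot)$. By Lemma 6 with $b=1$ and $J=0$, it suffices to check it for $a,U\in C_c^\infty$.

**Theorem 8.** *There is $\varepsilon_d>0$ with the following property. Let $s>0$, and let $\theta$ be a real radial measurable function on $\mathbb R^N$ with $|\theta(\eta)|\le\varepsilon_ds^{-N/2}1_{\{10|\eta|^2\le s\}}$. Then*
$$F(u)=e^{-su}+\int_{\mathbb R^N}\theta(\eta)\,\Omega_N(|\eta|\sqrt u)\,d\eta$$
*is diamagnetic, and $0\le F(-\Delta)(x,y)\le Cp_s(x-y)$.*

**Proof.** By scaling take $s=10$, and assume $a,U\in C_c^\infty$. With $x,y,e_x,e_y$ as in §2, write
$$\mathcal D[G]=G(-\Delta)(x,y)-e_x\cdot G(H)(x,y)e_y.$$
Put $G_r(u)=\Omega_N(r\sqrt u)$ for $0<r\le1$. We have
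$$\Omega_N(r)=\Gamma(N/2)\sum_{j\ge0}\frac{(-r^2/4)^j}{j!\,\Gamma(N/2+j)}.$$
Expanding $e^{-u/\zeta}$ and integrating term by term therefore gives
$$\frac{(r/2)^{N-2}}{\Gamma(N/2)}\,G_r(u)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=1}e^{r^2\zeta/4}\,\zeta^{-N/2}\,e^{-u/\zeta}\,d\zeta.$$
On this line $\operatorname{Re}(1/\zeta)=|\zeta|^{-2}$, so $\|k_{1/\zeta}(x,y)\|\le C|\zeta|^d$. Since $N/2=2d+6$, the operator $G_r(H)$ has a continuous kernel, bounded by $Cr^{2-N}$. For $|x-y|\le1$, Proposition 5 gives
$$|\mathcal D[G_r]|\le Cr^{2-N}\mathcal D(10)\int_{\operatorname{Re}\zeta=1}|\zeta|^{-2}\,|d\zeta|\le Cr^{2-N}\mathcal D(10).\tag{26}$$

For $|x-y|>1$ we use finite propagation speed, as in [CGT]. The operator $G_r(H)$ is an average of $\cos(t\sqrt H)$ over $|t|\le r$, and the wave equation for $H$ propagates with speed at most one. So both kernels in $\mathcal D[G_r]$ vanish, and (26) holds again.

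Integrating (26) over $|\eta|\le1$, we get
$$\mathcal D[F]\ge(1-C\varepsilon_d)\,\mathcal D(10)\ge0$$
if $\varepsilon_d$ is small. Taking the supremum over $e_x,e_y$ gives $\|F(H)(x,y)\|\le F(-\Delta)(x,y)$.

The convolution kernel of $F(-\Delta)$ is $p_{10}$ plus the marginal of $\theta$ on $\mathbb R^d$. This marginal is bounded by $C$ and supported in the unit ball, which gives the last claim. ∎

## 5. Proof of Theorem 1

**(i)** Let $m(\eta)=\int_{[10|\eta|^2,\infty)}s^{-N/2}\lambda(ds)$ and, with $0/0=0$, put
$$\theta_s(\eta)=\frac{h(\eta)}{m(\eta)}\,s^{-N/2}\,1_{\{10|\eta|^2\le s\}}.$$
Let $F_s$ be the corresponding function of Theorem 8, and put $G_j=\int_{(2^j,2^{j+1}]}F_s\,\lambda(ds)$. Since $\int(1\wedge|\eta|^2)|\theta_s|\le C(1\wedge s)$, Fubini's theorem gives
$$\Psi(u)=bu+\sum_{j\in\mathbb Z}\big(G_j(0)-G_j(u)\big).\tag{27}$$

Each $G_j$ is diamagnetic. The operator $G_j(-\Delta)$ is convolution with an even bounded function $J_j\ge0$ of integral $G_j(0)$. Hence every term in (27) is nonnegative. The function $J=\sum J_j$ satisfies $J\le C\int p_s\,\lambda(ds)$, so it is a Lévy density. This proves the formula for $\Psi(|\xi|^2)$.

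By domination, $G_j(H)$ is bounded from $L^1$ to $L^\infty$. It therefore has a kernel $K_j(x,y)=K_j(y,x)^*$, and $\|K_j(x,y)\|\le J_j(x-y)$ almost everywhere. Define
$$\omega(x,y)=\frac{\sum_jK_j(x,y)}{J(x-y)},$$
with $\omega=1$ where $J=0$ and on a symmetric exceptional null set. Then $\|\omega\|\le1$. We have
$$\langle f,(G_j(0)-G_j(H))f\rangle=\frac12\iint\Big[\big(|f(x)|^2+|f(y)|^2\big)J_j(x-y)-2\operatorname{Re}\langle f(x),K_j(x,y)f(y)\rangle\Big],$$
and the integrand is nonnegative. Summing over $j$ by Tonelli's theorem proves (6), including equality of the domains.

We also check that $\mathsf d=(a,U,\omega)$ is a datum. Since $\Psi(u)\le C(1+u)$, test functions have finite energy. Take test functions equal to a basis vector of $\mathbb C^n$ on a large ball $A$. They show that $\operatorname{tr}(1-\operatorname{Re}\omega)\,J$ is integrable on $A\times A$. As $1-\operatorname{Re}\omega\ge0$ and $J$ is integrable away from $0$, we get $\nu\in L^1_{\rm loc}$. Thus $\Psi(H)=L_{\mathsf d}$.

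**(ii)** Let $\omega_k=\omega$ for $|x-y|>1/k$ and $\omega_k=1$ otherwise. The data $\mathsf d_k=(a_k,U_k,\omega_k)$ are regular, $\mathsf d_k\to\mathsf d$, and $M^k=M^{\mathsf d_k}$.

The tensor product $M^k\otimes\overline{M^l}$ is the weight of the regular datum
$$\mathsf d_{kl}=\big(a_k-a_l,\;U_k\otimes1+1\otimes\overline{U_l},\;\omega_k\otimes\overline{\omega_l}\big)$$
on $\mathbb C^n\otimes\mathbb C^n$.

A contraction $A$ satisfies $\|1-A\|^2\le2\|1-\operatorname{Re}A\|$. For two contractions, the identity $1-AB=(1-A)+(1-B)-(1-A)(1-B)$ therefore gives
$$\|1-\operatorname{Re}AB\|\le2\|1-\operatorname{Re}A\|+2\|1-\operatorname{Re}B\|.$$
So $\|1-\operatorname{Re}(\omega_k\otimes\overline{\omega_l})\|\le4\|1-\operatorname{Re}\omega\|$. It follows that
$$\mathsf d_{kl}\to(0,\;U\otimes1+1\otimes\overline U,\;\omega\otimes\overline\omega)$$
as $k,l\to\infty$ in any manner.

Let $0\le\chi\in C_c^\infty$ and $\iota=\sum_je_j\otimes e_j$, where $(e_j)$ is the standard basis of $\mathbb C^n$. Lemma 7 gives
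$$\int\chi(X_0)\chi(X_t)\operatorname{tr}\big(M_t^k(M_t^l)^*\big)\,d\mathbb P=\langle\chi\iota,e^{-tL_{\mathsf d_{kl}}}\chi\iota\rangle.$$
By Lemma 6, the right side has a limit as $k,l\to\infty$. Hence $M^k_t$ is Cauchy in $L^2(\chi(X_0)\chi(X_t)\,d\mathbb P)$ for every $\chi$. This proves the convergence. Interlacing two approximating sequences shows that the limit is independent of the choice.

**(iii)** For bounded $V$, apply Lemma 7 to $\mathsf d_k$ and let $k\to\infty$. The operators converge by Lemma 6. The path integrals converge by (ii), since $|g(X_0)||f(X_t)|$ is $\mathbb P$-integrable. This proves (8) for bounded $V$.

For general $V$, (23) shows that $V_-$ has form bound less than $1$ relative to $\Psi(H)+V_+$. So the form sum is closed and bounded below. The hypothesis also implies $V\in L^1_{\rm loc}$. Since Lebesgue measure is invariant for $X$ and paths are bounded on $[0,t]$, we have $\int_0^t|V(X_s)|\,ds<\infty$ $\mathbb P$-almost everywhere.

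Apply (8) to $V_+\wedge j-V_-\wedge k$. Let $j\to\infty$ and then $k\to\infty$. The semigroups converge strongly, by the monotone convergence theorems for forms [Si].

In the free scalar case $M_t=1$. There, with $|f|$ and $|g|$ in place of $f$ and $g$, dominated convergence in $j$ and monotone convergence in $k$ give
$$\int|g(X_0)||f(X_t)|\,e^{-\int_0^tV(X_s)ds}\,d\mathbb P=\langle|g|,e^{-t(\Psi(-\Delta)+V)}|f|\rangle<\infty.$$
In the general case, both limits can now be taken by dominated convergence. This proves (8). The bound $\|M_t\|\le1$ gives (9), and comparing operator norms gives the spectral inequality. ∎

**Relation with (3).** Under the hypotheses of (3), take $X_t=B_{T_t}$. By the Markov property and the limit above, for $0=t_0<\dots<t_m=t$ and $f_j\in C_c^\infty$,
$$\int M_t\prod_{j=0}^mf_j(X_{t_j})\,d\mathbb P=\Big\langle\bar f_0,\prod_{j=1}^m\big(e^{-(t_j-t_{j-1})\Phi(H_a)}f_j\big)\Big\rangle.$$
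The phase in (3) satisfies the same identity; this is Step 2 of its proof in [HIL]. Since $M_t$ is a function of $(X_s)_{s\le t}$, it is the conditional expectation of that phase.

## 6. Proofs of Proposition 2 and Corollary 3

Admissibility is preserved by $\Psi\mapsto c_1\Psi(c_2\,\cdot)$ for $c_1,c_2>0$.

**(a)** Take $b=0$, $\lambda$ the unit mass at $10$, and $h$ a small multiple of the indicator of the unit ball. The normalized Fourier transform of that indicator is $\Omega_{N+2}$. It oscillates with power decay, so $\Psi$ is not monotone.

For (b) and (c) we use the standard dyadic kernel estimate. Let $g$ be real and radial on $\mathbb R^N$, with $g(0)=0$. Suppose that
$$|\xi|^{|\beta|}|\partial^\beta g(\xi)|\le A_j\qquad\text{for }2^{j-1}\le|\xi|\le2^{j+1},\ |\beta|\le N+2.$$
Split $g=\sum g_j$ by a smooth radial dyadic partition of unity, and define $h_j$ by $\hat h_j=-g_j$. Then $\int h_j=0$, so $g_j(\xi)=\int(1-\cos\xi\cdot\eta)h_j(\eta)\,d\eta$. Integration by parts gives
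$$\sum_j|h_j(\eta)|\le C\sum_jA_j2^{jN}(1+2^j|\eta|)^{-N-2}.\tag{28}$$
In both cases below, this bound is integrable against $1\wedge|\eta|^2$. So $g(\xi)=\int(1-\cos\xi\cdot\eta)h(\eta)\,d\eta$ with $h=\sum h_j$.

**(b)** For $\Phi(u)=u^\alpha$ we have $\lambda(ds)=c\,s^{-1-\alpha}ds$, so the bound in (5) is a positive multiple of $|\eta|^{-N-2\alpha}$. For $g(\xi)=|\xi|^{2\alpha}\kappa(\log|\xi|^2)$ we may take $A_j=C\|\kappa\|_{C^{N+2}}4^{j\alpha}$. Since $2\alpha<2$, (28) gives $|h(\eta)|\le C\|\kappa\|_{C^{N+2}}|\eta|^{-N-2\alpha}$.

**(c)** By scaling take $\Lambda=\ell$. For $\Phi(u)=1-e^{-\sqrt u}$ we have $\lambda(ds)=(4\pi)^{-1/2}s^{-3/2}e^{-1/4s}ds$. So the bound in (5) is at least $c(1+|\eta|)^{-N-1}$.

Put $g_\ell(r)=e^{-r}-(1-r/\ell)_+^\ell$. For $\ell\ge2N+4$ and $i\le N+2$, we have $|g_\ell^{(i)}(r)|\le2e^{-r/2}$. Also $g_\ell^{(i)}\to0$ locally uniformly on $[0,\infty)$ as $\ell\to\infty$. Hence
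$$\delta_\ell:=\max_{i\le N+2}\,\sup_{r\ge0}\,e^{r/4}|g_\ell^{(i)}(r)|\to0.$$
Since $g_\ell(0)=0$, for $g(\xi)=g_\ell(|\xi|)$ we may take $A_j=C\delta_\ell\min(2^j,2^{-j(N+1)})$. Then (28) gives $|h(\eta)|\le C\delta_\ell(1+|\eta|)^{-N-1}$. So (5) holds for large $\ell$.

**(d)** Up to a positive factor, polar coordinates give
$$\Psi(u)=\int\big(1-\Omega_m(\sqrt{2msu})\big)\,\lambda(ds),\qquad\lambda(ds)=\kappa(\sqrt{2ms})\,s^{-1-\alpha}ds.$$
Let $\Phi$ be given by (2) with this $\lambda$ and $b=0$.

The uniform probability measure on the sphere of radius $\sqrt{2m}$ in $\mathbb R^m$ has a marginal on $\mathbb R^N$ with density $q_m(|\eta|)$, where
$$q_m(r)=c_m\big(1-r^2/(2m)\big)_+^{(m-N-2)/2}.$$
As $m\to\infty$, we have the classical limit $q_m(r)\to q(r)=(4\pi)^{-N/2}e^{-r^2/4}$. Moreover $q_m(r)\le Ce^{-r^2/8}$ for $m\ge2N+4$.

The identity in (5) holds with $h(\eta)=\int s^{-N/2}(q_m-q)(|\eta|/\sqrt s)\,\lambda(ds)$, and
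$$|h(\eta)|\le K|\eta|^{-N-2\alpha}\int_0^\infty s^{-N/2-1-\alpha}\,|q_m-q|(s^{-1/2})\,ds.$$
The last integral tends to $0$ by dominated convergence. Since $\kappa\ge1$, the bound in (5) is at least $c(d,\alpha)|\eta|^{-N-2\alpha}$. So (5) holds for large $m$. ∎

**Proof of Corollary 3.** In case (c), $\lambda$ is finite. Thus $G=\int F_s\,\lambda(ds)$ is diamagnetic and tends to $0$ at infinity, and $\Psi=G(0)-G$ by (27). It follows that $G(u)=(1-\sqrt u/\Lambda)_+^\ell$. So $F=\Lambda^\ell G$ is diamagnetic.

In particular, the kernel of the nonnegative operator $F(H_a)$ is bounded in modulus by $c_F=(2\pi)^{-d}\int F(|\xi|^2)\,d\xi$. For any finite partition of $A$ into sets $A_i$ of positive measure,
$$\sum_i|A_i|^{-1}\langle1_{A_i},F(H_a)1_{A_i}\rangle\le c_F|A|.$$
Refining the partition gives $\operatorname{Tr}1_AF(H_a)1_A\le c_F|A|$, which is (4). ∎

## 7. Proof of Theorem 4

We use the familiar fact that a rapidly oscillating vector potential acts like a scalar potential. Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors. For real $\chi\in C_c^\infty$ and $\eta\in\mathbb R^k$, put
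$$a_l^\eta(x)=\sqrt2\,\chi(x)\sum_{j=1}^k\eta_j\cos(jlx_1)\,\mathbf e_2.$$
We claim that
$$H_{a_l^\eta}\to-\Delta+|\eta|^2\chi^2\quad\text{in the strong resolvent sense as }l\to\infty.\tag{29}$$
Indeed, $a_l^\eta$, $\operatorname{div}a_l^\eta$ and $|a_l^\eta|^2$ are uniformly bounded and supported in a fixed compact set. They converge weak-$*$ to $0$, $0$ and $|\eta|^2\chi^2$. For nonreal $\zeta$, the functions $(H_{a_l^\eta}-\zeta)^{-1}f$ are bounded in $W^{2,2}$. By Rellich's theorem, every weak limit point solves the limiting equation. Weak convergence of the resolvents at all nonreal $\zeta$ implies strong convergence, which proves (29).

**(a)** Put $F=e^{-t\Psi}$. Since $a_l^\eta$ is linear in $\eta$, the hypothesis makes $\eta\mapsto\langle f,F(H_{a_l^\eta})f\rangle$ positive definite on $\mathbb R^k$.

Let $l\to\infty$, and then $\chi\uparrow1$. Next take $\|f\|=1$, replace $f$ by $R^{-d/2}f(\cdot/R)$, and let $R\to\infty$. We find that $F(|\eta|^2)$ is positive definite on $\mathbb R^k$ for every $k$. By Schoenberg's theorem [Sc], $F$ is completely monotone. Since this holds for every $t>0$, $\Psi$ is a Bernstein function.

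**(b)** The function $\Psi(|\xi|^2)$ is the exponent of the compound Poisson process with jumps uniform on the unit sphere of $\mathbb R^m$.

Suppose that (9) holds with $V=0$ for all $t>0$ and all $a\in C_c^\infty$. Differentiate at $t=0$, rescale, and apply (29). For $H=-\Delta+\chi^2$, all $r>0$, and $f,g$ with disjoint supports, we obtain
$$|\langle g,\Omega_m(r\sqrt H)f\rangle|\le\langle|g|,\Omega_m(r\sqrt{-\Delta})|f|\rangle.$$
For $\operatorname{Re}z>0$,
$$e^{-zu}=\int_{\mathbb R^m}(4\pi z)^{-m/2}e^{-|\eta|^2/4z}\,\Omega_m(|\eta|\sqrt u)\,d\eta.$$
The modulus of this Gaussian is $(|z|/\operatorname{Re}z)^{m/2}$ times the real Gaussian at time $|z|^2/\operatorname{Re}z$. Hence, for $x\ne y$,
$$|k_z(x,y)|\le(|z|/\operatorname{Re}z)^{(m-d)/2}\,|p_z(x-y)|.$$

Let $\mathcal C$ be the class of functions on $(0,\infty)$ that extend holomorphically to $\operatorname{Re}z>0$ with modulus at most $(|z|/\operatorname{Re}z)^{(m-d)/2}$. By Montel's theorem, $\mathcal C$ is closed under pointwise limits. By the Feynman–Kac formula, it contains
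$$t\mapsto\frac{k_t(R\mathbf e_1,0)}{p_t(R\mathbf e_1)}=E\exp\Big(-t\int_0^1\chi^2\big(\sigma R\mathbf e_1+\sqrt{2t}\,\beta_\sigma\big)\,d\sigma\Big),$$
where $\beta$ is a standard Brownian bridge in $\mathbb R^d$.

Take $\chi(x)=\phi(x_1/R)\,x_2$ times a cutoff, with $\phi\in C_c^\infty(\mathbb R)$. Remove the cutoff and let $R\to\infty$. This shows that $\mathcal C$ contains
$$t\mapsto E\exp\Big(-2t^2\int_0^1\phi(\sigma)^2(\beta^{(2)}_\sigma)^2\,d\sigma\Big).$$
By bounded approximation in $\phi$, it also contains $t\mapsto Ee^{-t^2Y_L}$, where
$$Y_L=\frac1L\int_{e^{-L}}^1\sigma^{-2}(\beta_\sigma^{(2)})^2\,d\sigma.$$

As $L\to\infty$, $EY_L\to1$. The covariance of $(\beta^{(2)}_\sigma)^2$ and $(\beta^{(2)}_{\sigma'})^2$ is at most $2\min(\sigma,\sigma')^2$, so $\operatorname{Var}Y_L\le4/L$. Therefore $e^{-t^2}\in\mathcal C$. But $|e^{-z^2}|=e^{|z|^2/2}$ is unbounded on the ray $\arg z=\pi/3$, a contradiction. ∎
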